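\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\bb}{{\boldsymbol{\beta}}}
\newcommand{\IR}{\mathbb R}
\newcommand{\IM}{\mathbb M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fw}{\mathfrak w}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\vac}{\mathrm{vac}}

\begin{document}
\title{Analyticity and the Local KMS Condition\\ for Hadamard States in Local Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gransee, Pinamonti and Verch identified the local thermal equilibrium (LTE) condition of Buchholz, Ojima and Roos with a local KMS (LKMS) condition, for states of the Klein-Gordon field obeying the analytic microlocal spectrum condition. It is shown that this hypothesis is superfluous as soon as local equilibrium holds in an open region, along an arbitrarily short analytic timelike curve, or on an open piece of a spacelike hyperplane. Every Hadamard state with this property is analytic there, and the two conditions are equivalent. The equivalence fails at a single point, on null hyperplanes, and on spacelike curves and two-surfaces. In a connected open region the LTE condition determines the two-point function. Mixed temperatures are treated as well.
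\end{abstract}

\section{Introduction}

Global thermal equilibrium in quantum field theory is expressed by the KMS condition, an analyticity and periodicity property of correlation functions. A temperature which varies from point to point calls for another description. Buchholz, Ojima and Roos \cite{BOR02} compare a state at a point $q$ with a KMS state by means of pointlike observables. For the Klein-Gordon field these are the balanced derivatives of the Wick square. The resulting local thermal equilibrium (LTE) condition, taken to infinite order, prescribes the Taylor series at $z=0$ of the regular part of
\[
{\sf w}_q(z)=\omega\big(\phi(q-z/2)\,\phi(q+z/2)\big).
\]

Gransee, Pinamonti and Verch \cite{GPV15} introduced a local KMS (LKMS) condition, which asks that ${\sf w}_q$ itself be the boundary value of a holomorphic function with the KMS periodicity. Their main result, \cite[Thm.~3.8]{GPV15}, is that the two conditions are equivalent for \emph{analytic} Hadamard states. (Two clauses of their definition have to be tightened for this, see Remark \ref{rem:def}.) Analyticity is what leads from the Taylor series to the function. It is also assumed in the later work of Gransee \cite{Gra16a,Gra16b}, who classified the LKMS states of a region. The results of Buchholz \cite{Buc03} do not need it, but they concern the thermal observables rather than the correlations at separated points.

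In this article we ask when the hypothesis can be dropped. At a single point it cannot. Our main result, Theorem \ref{thm:main}, is that {\it a Hadamard state which is in local equilibrium along a piece of an analytic timelike curve is automatically analytic near that curve. On such curves, and in particular in open regions, the LTE and LKMS conditions are therefore equivalent for all Hadamard states.} The same holds on spacelike hyperplanes. The state need not be quasifree, and no regularity of the temperature is assumed. For open pieces of affine subspaces the answer is complete: the equivalence holds exactly when the subspace lies in no null hyperplane.

Analyticity comes from the positivity of the state. Following \cite{SVW02} we work with the vector-valued distribution $\phi(x)\Omega$. Its negative-frequency part $\Phi$ is smooth, and time averages of the balanced derivatives control certain quadratic forms in $\Phi$, much as in Fewster's worldline energy inequality \cite{Few00}. Along a straight line the squared norms of all derivatives of $\Phi$ can be recovered from these forms by partial integration. Along an accelerated curve this gives only a Gevrey bound. A second estimate, in which the field equation is used to spread the average over a thin tube with an almost positive weight, then improves the Gevrey bound to an analytic one. A result in a similar spirit in the smooth category, deriving the Hadamard property from the fluctuations of Wick squares, is due to Fewster and Verch \cite{FV13}.

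The article is arranged as follows. Section 2 fixes the setting and the two conditions. Section 3 contains the analyticity criterion, the main theorem, its consequences for open regions, and the counterexamples. Mixed temperatures are the subject of Section 4, and Section 5 lists what remains open. The two estimates along a curve are proved in the Appendix.

\section{Preliminaries}

Let $\phi$ be the Hermitian Klein-Gordon field of mass $m\ge0$ on an open globally hyperbolic region $\cM$ of Minkowski spacetime $\IM=\IR^4$, with signature $(+,-,-,-)$ and open light cones $V_\pm$. We write $d\mu(p)=d^3\vec p/((2\pi)^32p_0)$ for the invariant measure on the positive mass shell. The vacuum two-point function is $\omega_2^\vac(x,y)=\fw_\vac(y-x)$, where $\fw_\vac(z)=\int e^{ipz}d\mu(p)$.

A state $\omega$ with two-point function $\omega_2$ is a \emph{Hadamard state} if
\[
W=\omega_2-\omega_2^\vac
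\]
is smooth on $\cM\times\cM$. Then $W$ is real and symmetric, and solves the field equation in both arguments. We call $\omega$ \emph{analytic} in an open set $\cN$ if $W$ is real-analytic on $\cN\times\cN$. This is the analytic Hadamard condition of \cite{GPV15} in $\cN$. For small $z$ we put
\[
W_q(z)=W(q-z/2,q+z/2),\qquad {\sf w}_q=\fw_\vac+W_q .
\]

Let $\bb=\beta e\in V_+$, with $\beta>0$ and $e$ a unit vector, and let $\nu(s)=(\exp s-1)^{-1}$. The quasifree $\bb$-KMS state has the two-point function $\omega_2^\bb(x,y)=\fw_\bb(y-x)$, where
\[
\fw_\bb=\fw_\vac+W_\bb,\qquad W_\bb(z)=2\int\nu(\bb p)\cos(pz)\,d\mu(p).
\]
Since $\nu$ decays exponentially, we have, uniformly for $\bb$ in compact subsets of $V_+$,
\begin{equation}\label{eq:thermal}
|\partial^\alpha W_\bb(z)|\le C^{|\alpha|+1}|\alpha|!\,,\qquad z\in\IR^4.
\end{equation}
Throughout, $C$ is a constant which may change from line to line and which does not depend on the orders of differentiation.

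A scalar or Hilbert space valued distribution is \emph{of type} $\pm$ if it is locally the boundary value of a function which is holomorphic for small $\operatorname{Im}x\in V_\pm$ and grows at most like an inverse power of $|\operatorname{Im}x|$ in closed subcones. The types $(\epsilon,\epsilon')$ of a kernel are defined in the same way. Let $\Gamma_\pm$ be the closed dual cone of $V_\pm$. The analytic wave front set $\WF_A$ of a kernel of type $(\epsilon,\epsilon')$ contains only covectors from $\Gamma_\epsilon\times\Gamma_{\epsilon'}$ \cite[Thm.~8.4.8]{Hoe90}. Base points will be suppressed in such statements.

\subsection{The LTE and LKMS conditions}

The expectation values of the balanced derivatives at $q$ are, up to normalization, the derivatives of $W_q$ at $0$. The infinite-order condition of \cite{BOR02} thus takes the following form, cf.\ \cite[Lemma 3.3]{GPV15}.

\begin{defi}
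A Hadamard state is a \emph{$[\bb,q]$-LTE state} if $W_q$ and $W_\bb$ have the same Taylor series at $z=0$.
\end{defi}

\begin{defi}\label{def:LKMS}
A Hadamard state fulfills the \emph{$[\bb,q]$-LKMS condition} if there is a function $F$ with the following properties.
\begin{itemize}
\item[(i)] $F$ is holomorphic near the flat tube $\{z+i\sigma e:z\in\IR^4,\ 0<\sigma<\beta\}$, and polynomially bounded in $z$, locally uniformly in $\sigma$.
\item[(ii)] $F(z+i\sigma e)$ converges in $\mathcal S'(\IR^4)$ to $\fw(z)$ as $\sigma\to0$ and to $\fw(-z)$ as $\sigma\to\beta$, where $\fw={\sf w}_q$ near $0$ and $\fw-\fw_\vac$ is even.
\item[(iii)] $F(z+(t+i\sigma)e)\to0$ as $|t|\to\infty$, for all $z$ and $\sigma$.
\end{itemize}
\end{defi}

\begin{remark}\label{rem:def}
Apart from the analyticity of the state, \cite[Def.~3.7]{GPV15} asks for less. It requires (iii) only for $z=0$. It also prescribes the boundary values only near $0$, so that the commutation relation, i.e.\ the evenness of $\fw-\fw_\vac$, need not hold globally. Our implication from LTE to LKMS holds a fortiori with that wording. The converse needs both amendments, even for analytic states. To see this, let $m=0$ and $e=(1,\vec0)$.

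For $\omega_2=\omega_2^\bb+x^1y^1$ and $q=0$, the function $F_\bb(\zeta)-(\zeta^1)^2/4$, with $F_\bb$ as in \eqref{eq:Fbeta} below, satisfies (i), (ii), and (iii) for $z=0$.

Next, let $r$ be the reflection $x^1\mapsto-x^1$, and let $\cM$ be a double cone spacelike to $r\cM$. The field $(\phi(x)-\phi(rx))/\sqrt2$ in the KMS state defines a state on $\cM$ with two-point function $\omega_2^\bb(x,y)-\omega_2^\bb(x,ry)$. Here $F_\bb(\zeta)-F_\bb(\zeta^0,-2q^1,\zeta^2,\zeta^3)$ satisfies everything except the global evenness. Neither state is a $[\bb,q]$-LTE state.
\end{remark}

The next lemma is the part of \cite[Thm.~3.8]{GPV15} which does not depend on analyticity.

\begin{lemma}\label{lem:germ}
A Hadamard state fulfills the $[\bb,q]$-LKMS condition if and only if $W_q=W_\bb$ in a neighbourhood of $0$.
\end{lemma}

\begin{proof}
The function
\begin{equation}\label{eq:Fbeta}
F_\bb(\zeta)=\int\big((1+\nu(\bb p))e^{ip\zeta}+\nu(\bb p)e^{-ip\zeta}\big)d\mu(p)
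\end{equation}
satisfies (i) and has the boundary values $\fw_\bb(\pm z)$. It satisfies (iii) by the Riemann-Lebesgue lemma. This proves sufficiency.

Conversely, both boundary values of $G=F-F_\bb$ equal the even distribution $\fw-\fw_\bb$. For a test function $h$ consider $\tau\mapsto\int G(z+\tau e)h(z)\,dz$. By the Banach-Steinhaus theorem this function is continuous and polynomially bounded on $0\le\operatorname{Im}\tau\le\beta$. It extends to an entire $i\beta$-periodic function of polynomial growth, and so is constant. Thus $G(z+\tau e)$ does not depend on $\tau$, and $G=0$ by (iii).
\end{proof}

\section{Analyticity of sharp-temperature LTE states}

\begin{defi}
A set $S\subset\cM$ is \emph{admissible} if it is a real-analytic submanifold with a timelike tangent vector at each point, or a relatively open subset of a spacelike hyperplane.
\end{defi}

Open regions and analytic timelike curves are admissible. We first show that the bound
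\begin{equation}\label{eq:H}
|\partial^\alpha W_q(0)|\le C^{|\alpha|+1}|\alpha|!\qquad\text{for all $\alpha$, locally uniformly in $q\in S$,}
\end{equation}
makes the state analytic near an admissible set $S$.

\subsubsection*{Analyticity from balanced derivatives}

Let $\Psi(x)=\phi(x)\Omega$ in the GNS Hilbert space of $\omega$, so that $\omega_2(x,y)=\langle\Psi(x),\Psi(y)\rangle$. Fix $q_0\in\cM$. Cut off the Cauchy data of $\Psi$ on a spacelike hyperplane through $q_0$ outside a small ball, and solve the field equation by Fourier transformation. By finite propagation speed we obtain, in a neighbourhood $U$ of $q_0$,
\[
\Psi=\Psi_++\Phi,\qquad\Psi_+(x)=\int e^{ipx}c_+(p)\,d\mu(p),\qquad\Phi(x)=\int e^{-ipx}c_-(p)\,d\mu(p),
\]
with continuous, polynomially bounded vectors $c_\pm(p)$. Thus $\Psi_+$ is of type $+$ and $\Phi$ is of type $-$. On $U\times U$ we define
\[
K=\operatorname{Re}\langle\Phi(x),\Phi(y)\rangle,\qquad R=W-2K,\qquad B=\langle\Phi(x),\Psi_+(y)\rangle+\langle\Psi_+(x),\Phi(y)\rangle .
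\]

\begin{lemma}\label{lem:dec}
If $\omega$ is a Hadamard state, then $\Phi$ is smooth in $U$, and
\[
\WF_A(R)\subset(\Gamma_+\times\Gamma_+)\cup(\Gamma_-\times\Gamma_-),\qquad\WF_A(R-B)\subset\{(k,k'):k=0\text{ or }k'=0\}.
\]
\end{lemma}

\begin{proof}
The kernel $K_0=\langle\Phi(x),\Phi(y)\rangle$ is of type $(+,-)$. It also equals $W+\omega_2^\vac-\langle\Psi_+,\Psi_+\rangle-B$, a smooth function plus kernels of the other three types. Hence its smooth wave front set contains no covector $(-k,k)$. So $\|\widehat{\chi\Phi}(k)\|^2$ decreases rapidly for all $\chi\in C_c^\infty(U)$, and $\Phi$ is smooth.

The kernel $R-B=\langle\Psi_+,\Psi_+\rangle-\omega_2^\vac-K_0(y,x)$ is of type $(-,+)$. A covector in $\WF_A(R)$ which lies neither in $\Gamma_+\times\Gamma_+$ nor in $\Gamma_-\times\Gamma_-$ therefore lies in $\Gamma_-\times\Gamma_+$. Since $R$ is symmetric, it lies in $\Gamma_+\times\Gamma_-$ as well, which is impossible. This gives the first inclusion. It holds for $R-B$ too, and intersecting with $\Gamma_-\times\Gamma_+$ gives the second.
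\end{proof}

For a polynomial $X(k,k')$ we write
\[
[X](q)=\big(X(\partial_x,\partial_y)K\big)(q,q),\qquad P=k+k',\qquad D=k-k'.
\]
Then $[P_\mu X]=\partial_\mu[X]$, and the $[D^\alpha]$ are the balanced derivatives of $K$. In a given Lorentz frame let $b=k_0k_0'+\vec k\cdot\vec k'$. Then
\[
[b^n]=|\nabla^n\Phi|^2:=\sum_{\mu_1,\dots,\mu_n}\|\partial_{\mu_1}\cdots\partial_{\mu_n}\Phi\|^2 .
\]
Because of the field equation, the following relations may be used inside the bracket:
\begin{equation}\label{eq:alg}
2m^2-|\vec D|^2=2b-P_0^2,\qquad 2b=|\vec P|^2-2m^2-D_0^2,\qquad P^2=-D^2-4m^2 .
\end{equation}
In the last relation the squares are Minkowski squares.

\begin{lemma}\label{lem:weak}
Assume \eqref{eq:H}, where $S$ is parametrized near $q_0=\gamma(0)$ either by
\begin{itemize}
\item[(a)] an analytic timelike curve $\gamma(t)$, $t\in\IR$, or by
\item[(b)] $\gamma(t)=(0,t)$, $t\in\IR^3$.
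\end{itemize}
Let $|\alpha|=n$, and in case (b) let $D^\alpha=D_0^n$. Then, for all test functions $g$ supported in a fixed neighbourhood of $0$,
\begin{equation}\label{eq:weak}
\Big|\int g(t)\,[D^\alpha](\gamma(t))\,dt\Big|\le C^{n+1}\sum_{i\le n}\frac{n!}{i!}\,\|\nabla^ig\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
For $W$ in place of $K$ this follows from \eqref{eq:H}, and the case $n=0$ is trivial. It remains to treat the smooth function $f(t,z)=R(\gamma(t)+z,\gamma(t)-z)$ for $n\ge1$. Let $(\tau,\zeta)$ be dual to $(t,z)$. Put $\zeta_*=\zeta$ in case (a) and $\zeta_*=\zeta_0$ in case (b).

Choose cutoffs $\chi_l(t,z)$, supported in a fixed small compact set and equal to $1$ on a fixed neighbourhood of $0$, such that $|\nabla^{i+j}\chi_l|\le C_i(C_il)^j$ for $j\le l$ and all $i$. If $\WF_A(v)$ misses a closed cone over that compact set, then $|\widehat{\chi_lv}(\eta)|\le C(Cl/|\eta|)^l$ in the cone \cite[Lemma 8.4.4]{Hoe90}. We claim that for some $c,r>0$
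\begin{equation}\label{eq:cone}
|\widehat{\chi_lf}(\tau,\zeta)|\le C(Cl/|\zeta_*|)^l(1+|\tau|+|\zeta|)^r\qquad\text{if }|\tau|\le c|\zeta_*| .
\end{equation}
Under the pullback \cite[Thm.~8.5.1]{Hoe90}, a covector $(k,k')$ acquires the component $\tau=(k+k')\cdot d\gamma$. In case (a) this does not vanish on $\WF_A(R)$, by Lemma \ref{lem:dec}, and \eqref{eq:cone} follows.

In case (b) the same argument applies to $R-B$. Indeed, $R-B$ solves the field equation in both arguments, so the nonzero one of $k,k'$ is lightlike \cite[Thm.~8.6.1]{Hoe90}. The Fourier transform of the pullback of $B$ is a tempered measure supported in $|\zeta_0|\le|\tau|$, because $|p_0-p_0'|\le|\vec p+\vec p\,'|$ on the mass shell. Points with $|\tau|\le|\zeta_0|/2$ have distance at least $|\zeta_0|/4$ from this support. Convolution with $\widehat\chi_l$ gives \eqref{eq:cone} for this part as well.

Since $f$ is smooth, we also have $|\widehat{\chi_lf}|\le C(1+|\tau|+|\zeta|)^{-r-16}$, uniformly in $l$. Take $l=2n$. Use the geometric mean of the two bounds where $|\tau|\le c|\zeta_*|$, and the second bound elsewhere. This yields
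\[
|\zeta_*|^n\,|\widehat{\chi_{2n}f}(\tau,\zeta)|\le C^{n+1}(n!+|\tau|^n)(1+|\tau|+|\zeta|)^{-8}.
\]
Multiplying by $|\hat g(-\tau)|$ and integrating proves \eqref{eq:weak}.
\end{proof}

In case (a) we now parametrize $\gamma$ by proper time. We fix $0<a\le1/2$ such that $[-a,a]$ lies inside the neighbourhood of Lemma \ref{lem:weak}. After multiplying $\Phi$ by a constant, which does not affect the form of our estimates, we may suppose $\|\Phi(\gamma(t))\|\le1$ there. In a fixed Lorentz frame put
\[
\lambda(n,t)=|\nabla^n\Phi(\gamma(t))|^{1/n},\qquad n\ge1 .
\]
The next two lemmas hold under the assumptions of Lemma \ref{lem:weak}(a). They are proved in the Appendix.

\begin{lemma}\label{lem:A}
$\lambda(n,t)\le Cn^5$ for all $n\ge1$ and $|t|\le a/2$.
\end{lemma}

\begin{lemma}\label{lem:B}
For every $\varepsilon>0$ there is $L\ge2/a$ with the following property. Let $N\ge L$, $\Lambda\ge L^2N$ and $|t_0|\le a/2$. If $\lambda(n,t)\le\Lambda$ for all $n\le11N$ and $|t-t_0|\le LN/\Lambda$, then $\lambda(N,t_0)\le\varepsilon\Lambda$.
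\end{lemma}

\begin{prop}\label{prop:an}
Let $S$ be admissible. A Hadamard state is analytic in a neighbourhood of $S$ if and only if \eqref{eq:H} holds.
\end{prop}

\begin{proof}
Necessity is Cauchy's estimate. Assume \eqref{eq:H} and let $q_0\in S$. Passing to a curve in $S$ if necessary, we are in case (a) or (b) of Lemma \ref{lem:weak}. We first show that
\begin{equation}\label{eq:jets}
|\nabla^N\Phi(\gamma(t))|\le(CN)^N\qquad\text{for all $N\ge1$ and all $t$ near $0$.}
\end{equation}

In case (b) take $g\ge0$, equal to $1$ on a fixed ball, with $|\nabla^ig|\le(CN)^i$ for $i\le2N$. By \eqref{eq:alg} and \eqref{eq:weak},
\[
2^N\int g\,|\nabla^N\Phi|^2dt=\sum_j\binom Nj\int\big((\Delta-2m^2)^jg\big)\,[(-D_0^2)^{N-j}]\,dt\le(CN)^{2N}.
\]
Sobolev's inequality gives \eqref{eq:jets}.

In case (a) take $\varepsilon=\frac12\cdot11^{-6}$ in Lemma \ref{lem:B}. Suppose that $\lambda(n_0,t_0)\ge Mn_0$ for some $|t_0|\le a/4$, where $M\ge L^2$ is large. By Lemma \ref{lem:A} this forces $n_0\ge L$. The conclusion of Lemma \ref{lem:B} is false for $N=n_0$ and $\Lambda=11^6\lambda(n_0,t_0)$. Hence there are $n_1,t_1$ with
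\[
n_1\le11n_0,\qquad\lambda(n_1,t_1)>11^6\lambda(n_0,t_0),\qquad|t_1-t_0|\le L/M .
\]
In particular $\lambda(n_1,t_1)\ge2Mn_1$, and we can repeat the step with $2M$ in place of $M$. The total displacement is at most $2L/M\le a/4$, so the process never stops. It yields $n_i\le11^in_0$ and $\lambda(n_i,t_i)\ge11^{6i}\lambda(n_0,t_0)$, contradicting Lemma \ref{lem:A}. This proves \eqref{eq:jets}.

By \eqref{eq:jets} the Taylor series of $\Phi$ at $\gamma(t)$ converges in a ball of fixed radius. Termwise differentiation shows that its sum does not depend on $t$. So there is a holomorphic solution $\Phi_0$ near $q_0$ such that $\Phi-\Phi_0$ vanishes to infinite order on $\gamma$. In case (b), uniqueness for the Cauchy problem gives $\Phi=\Phi_0$ near $q_0$.

In case (a) we use that $\Phi$ is of type $-$. As $y\to0$ in a closed subcone of $V_-$, we have $\Phi(\cdot+iy)\to\Phi$ in $C^\infty(U)$. Indeed, $\Phi(\cdot+iy)$ is the convolution of the tempered distribution $\Phi$ with an approximate identity of Schwartz class. Thus each $\partial^\alpha(\Phi-\Phi_0)(\gamma(\tau))$ is holomorphic for small $\tau$ in the lower half plane and tends to $0$ on the real axis. It therefore vanishes. So $\Phi-\Phi_0$ vanishes to infinite order at interior points of the local tube, and again $\Phi=\Phi_0$ near $q_0$.

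It follows that $\Psi=\Psi_++\Phi$ is of type $+$ near every point of $S$, hence in an open set $\cN\supset S$. Then $W$ is of type $(-,+)$ on $\cN\times\cN$. Being symmetric, it is also of type $(+,-)$, and so $\WF_A(W)$ is empty there.
\end{proof}

\subsubsection*{LTE states along worldlines and in regions}

\begin{theorem}\label{thm:main}
Let $\omega$ be a Hadamard state, $S\subset\cM$ an admissible set, and $\bb:S\to V_+$ an arbitrary map. The following are equivalent:
\begin{itemize}
\item[(i)] $\omega$ is a $[\bb(q),q]$-LTE state for all $q\in S$.
\item[(ii)] $\omega$ fulfills the $[\bb(q),q]$-LKMS condition for all $q\in S$.
\item[(iii)] For all $q\in S$ one has ${\sf w}_q=\fw_{\bb(q)}$ in a neighbourhood of $0$.
\end{itemize}
In this case $\omega$ is analytic in a neighbourhood of $S$, and $\bb$ is real-analytic.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:germ}, (ii) and (iii) are equivalent, and clearly (iii) implies (i). Assume (i). By isotropy in the rest frame,
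\[
-\partial_\mu\partial_\nu W_\bb(0)=2\int p_\mu p_\nu\,\nu(\bb p)\,d\mu(p)=(\mathsf e+\mathsf p)e_\mu e_\nu-\mathsf p\,\eta_{\mu\nu},
\]
where $\mathsf e,\mathsf p>0$ depend analytically on $\beta$, and $d\mathsf e/d\beta<0$. As a linear map this tensor has the simple eigenvalue $\mathsf e$, with eigenvector $e$, and the triple eigenvalue $-\mathsf p$. Hence $\bb$ is an analytic function of the tensor. Since $W$ is smooth, $\bb(q)$ is continuous.

Now \eqref{eq:thermal} gives \eqref{eq:H}, and $\omega$ is analytic near $S$ by Proposition \ref{prop:an}. In particular $\bb(q)$ is analytic. The analytic functions $W_q$ and $W_{\bb(q)}$ have the same Taylor series, which gives (iii).
\end{proof}

For quasifree analytic Hadamard states the following classification is due to Gransee \cite{Gra16b}. We include the short computation of $\bb$, which follows his.

\begin{coro}\label{cor:region}
Let $\cO\subset\cM$ be open and connected, and let the Hadamard state $\omega$ be a $[\bb(q),q]$-LTE state for all $q\in\cO$. Then $\bb(q)=cq+\bb_0$ with constants $c\in\IR$ and $\bb_0\in\IR^4$, where $c=0$ if $m>0$, and
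\[
W(x,y)=W_{(\bb(x)+\bb(y))/2}(y-x)\qquad\text{for all }x,y\in\cO .
\]
In particular, a quasifree Hadamard state on $\IM$ which is a sharp-temperature LTE state at every point is a KMS state.
\end{coro}

\begin{proof}
By Theorem \ref{thm:main}, $W$ is analytic on $\cO\times\cO$ and $W_q(z)=W_{\bb(q)}(z)$ near the diagonal. The field equation says that $\partial_q\cdot\partial_z$ and $\Box_q+4(\Box_z+m^2)$ annihilate $W_{\bb(q)}(z)$. By analyticity this holds for all $z$. Hence $p\cdot\partial_q\,\nu(\bb p)=0$ and $\Box_q\nu(\bb p)=0$ on the mass shell. With $(Ap)_\mu=p\cdot\partial_\mu\bb$ these equations read
\[
p\cdot Ap=0,\qquad(Ap)^2\coth(\bb p/2)=p\cdot\Box\bb .
\]
As $\coth(\bb p/2)$ is not a rational function on the mass shell, $(Ap)^2=0$. So $Ap=0$ if $m>0$, and $Ap$ is a multiple of $p$ for every lightlike $p$ if $m=0$. Thus $\partial_\mu\bb_\nu=c(q)\eta_{\mu\nu}$, and the symmetry of second derivatives makes $c$ constant. Both sides of the asserted formula are analytic on the connected set $\cO\times\cO$ and agree near the diagonal. Finally, if $\cO=\IM$, then $\bb(q)\in V_+$ forces $c=0$.
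\end{proof}

For $c\ne0$ these are the two-point functions of the hot bang states of \cite{BOR02,Buc03} and of their time reversals.

\subsubsection*{Sets on which the equivalence fails}

\begin{prop}\label{prop:counter}
Let $S$ be a subset of a null hyperplane, or a submanifold of dimension at most $2$ of a smooth spacelike Cauchy surface $\Sigma$ of $\IM$. Let $q\in S$ and $\bb\in V_+$. There is a quasifree Hadamard state on $\IM$ which is a $[\bb,q']$-LTE state for all $q'\in S$, but fulfills the $[\bb',q]$-LKMS condition for no $\bb'$.
\end{prop}

\begin{proof}
It suffices to find a smooth real solution $v$, vanishing to infinite order on $S$, such that $v(q-z/2)v(q+z/2)$ does not vanish identically in any neighbourhood of $z=0$. The quasifree state with two-point function $\omega_2^\bb+v\otimes v$ is then an LTE state on $S$. By Lemma \ref{lem:germ}, an LKMS condition at $q$ would make the product analytic at $0$, and hence zero nearby.

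For the hyperplane $x_-=0$, where $x_\pm=x^0\pm x^1$, let $f_0(s)=\exp(-1/s^2)$ and $f_{n+1}(s)=\int_0^sf_n$. Then
\[
v(x)=\sum_{n\ge0}\frac{(-m^2x_+/4)^n}{n!}f_n(x_-)
\]
is a smooth solution which vanishes to infinite order on the hyperplane. Since $|f_n(s)|\le|s|^nf_0(s)/n!$, we have $v=f_0(x_-)(1+O(|x_+x_-|))$. So $v>0$ near $q$ off the hyperplane.

In the second case let $z$ be tangent to $\Sigma$ but not to $S$ at $q$. The points $q\pm2^{-i}z$ have distance $O(4^{-i})$ from $\Sigma$. For large $i$ their causal shadows on $\Sigma$, enlarged by $4^{-i}$, are therefore disjoint from each other and from $\overline S$. Choose real solutions $v_i^\pm$ with Cauchy data supported in these sets and $v_i^\pm(q\pm2^{-i}z)\ne0$. Put $v=\sum_ic_i(v_i^++v_i^-)$, with $c_i>0$ decreasing so fast that the sum converges in $C^\infty$.
\end{proof}

\begin{coro}
Let $S$ be a nonempty relatively open subset of an affine subspace of $\IM$. The LTE and LKMS conditions on $S$ are equivalent for all Hadamard states if and only if $S$ lies in no null hyperplane.
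\end{coro}

\begin{proof}
An affine subspace which lies in no null hyperplane contains a timelike line or is a spacelike hyperplane. Apply Theorem \ref{thm:main} and Proposition \ref{prop:counter}.
\end{proof}

LTE of a finite order $N$ does not imply analyticity, even if it holds everywhere. Let $\nu_1(p)=\exp(-\sqrt{p_0})$, and let $\nu_2$ be a real continuous function of compact support on the mass shell with the same moments up to order $N$. For small $\epsilon>0$, the occupation number $\nu(\bb p)+\epsilon(\nu_1-\nu_2)\ge0$ defines a translation invariant Hadamard state. Its balanced derivatives are thermal up to order $N$, but they violate \eqref{eq:H}.

\section{The case of mixed temperature}

For a probability measure $\rho$ with compact support in $V_+$ let $W_\rho=\int W_\bb\,d\rho(\bb)$. A Hadamard state is a \emph{$[\rho,q]$-LTE state} if $W_q$ and $W_\rho$ have the same Taylor series at $0$. The \emph{$[\rho,q]$-LKMS condition} of \cite[Sec.~4]{GPV15} asks that ${\sf w}_q$ be the $\rho$-average of relative-variable two-point functions of LKMS states. In view of Lemma \ref{lem:germ}, we take it to mean $W_q=W_\rho$ near $0$. It clearly implies the LTE condition. The converse was shown in \cite{GPV15} for analytic states.

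\begin{theorem}\label{thm:mixed}
Let $S$ be admissible, and let the Hadamard state $\omega$ be a $[\rho_q,q]$-LTE state for all $q\in S$.
\begin{itemize}
\item[(i)] Suppose that, locally on $S$, the supports of the $\rho_q$ lie in a fixed compact subset of $V_+$. Then $\omega$ is analytic near $S$ and fulfills the $[\rho_q,q]$-LKMS condition for all $q\in S$. If $S$ is a convex open region, then $W(x,y)=W_{\rho_{(x+y)/2}}(y-x)$ on $S\times S$.
\item[(ii)] Without this assumption, analyticity and the LKMS condition hold on a dense, relatively open subset of $S$.
\end{itemize}
\end{theorem}

The support condition in (i) is a standing assumption of \cite{Buc03}.

\begin{proof}
In (i), \eqref{eq:thermal} implies \eqref{eq:H}, and Proposition \ref{prop:an} applies. So $W_q=W_{\rho_q}$ near $0$. If $S$ is convex and open, the identity extends by analyticity to the convex set $\{z:q\pm z/2\in S\}$.

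For (ii), the closed sets $S_l=\{q\in S:|\partial^\alpha W_q(0)|\le l^{|\alpha|+1}|\alpha|!\text{ for all }\alpha\}$, $l\in\mathbb N$, cover $S$. By Baire's theorem the union of their interiors is dense. This union is admissible, and \eqref{eq:H} holds on it.
\end{proof}

\section{Summary and outlook}

For a Hadamard state, sharp-temperature local equilibrium of infinite order along an analytic worldline, on a spacelike hyperplane or in an open region implies the analytic Hadamard condition there. The LTE and LKMS conditions then agree without further hypotheses. In a connected region they leave only the two-point functions of KMS states and of hot bang states and their time reversals.

We have not decided the cases of timelike curves which are only smooth, of curved spacelike hypersurfaces, and of null submanifolds which lie in no null hyperplane. On a curved spacelike hypersurface the cross term $B$ is no longer controlled by our argument. This may be related to the absence of spatially averaged energy inequalities \cite{FHR02}. We also do not know whether the dense set in Theorem \ref{thm:mixed}(ii) can be smaller than $S$.

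\appendix
\section{Proofs of the estimates along a curve}

The first proof uses weights in the manner of Morrey and Nirenberg \cite{MN57}.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:A}}]
Let $u=\dot\gamma(t)$. In this proof $b=2(uk)(uk')-k\cdot k'$ and all norms refer to the rest frame of $u(t)$. This changes $|\nabla^n\Phi|$ by a factor of at most $C^n$. Brackets are evaluated at $\gamma(t)$, and integrals extend over $[-a,a]$. Put
\[
\chi=1-t^2/a^2,\qquad E_n^2=\int\chi^{2n}|\nabla^n\Phi|^2dt,\qquad h=2m^2+D^2-(uD)^2 .
\]
The coefficients of $\chi^{2N}h^N$, as a polynomial in $D$, are holomorphic and bounded by $C^N$ on a fixed complex neighbourhood of $[-a,a]$. They vanish to order $2N$ at $\pm a$. By approximation \eqref{eq:weak} applies to them, and gives $|\int\chi^{2N}[h^N]\,dt|\le(CN)^{2N}$. By \eqref{eq:alg} we may replace $h$ by $2b-(uP)^2$. Therefore
\begin{equation}\label{eq:rec}
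E_N^2\le(CN)^{2N}+\sum_{j=1}^NN^j|I_j|,\qquad I_j=\int\big[\chi^{2N}b^{N-j}(uP)^{2j}\big]dt .
\end{equation}

For a $t$-dependent polynomial $X$ one has $\frac d{dt}[X]=[\dot X+(uP)X]$. If $X$ vanishes at $\pm a$, it follows that
\[
\int[X(uP)^l]\,dt=-\int[\dot X(uP)^{l-1}]\,dt-(l-1)\int[X(\dot uP)(uP)^{l-2}]\,dt .
\]
Apply this rule to $I_j$ until no factor $uP$ is left. There result at most $4^j$ terms. Each arises from $\chi^{2N}b^{N-j}$ by $i$ differentiations and $d$ multiplications by $\dot uP$, in some order, where $i+2d=2j$. It carries a numerical factor of at most $(2N)^d$.

At every stage there are at most $3N$ factors, each being $\chi$, $b$, $\dot uP$ or a derivative of one of these. The product rule thus gives at most $(3N)^i$ products. In each of them at least $2N-i$ factors $\chi$ are not differentiated. The undifferentiated factors $b$ are bilinear forms of norm $1$. By the analyticity of $\gamma$, the norms of all remaining factors have a product of at most $C^{i+d}i!$. The bracket of such a product is therefore bounded by
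\[
C^{i+d}\,i!\;\chi^{2N-i}\max|\nabla^n\Phi|\,|\nabla^{n'}\Phi|,
\]
where $n,n'\le N-j+d\le N$ and $n+n'=2N-i-d\le2N-j$. Since $\chi^{2N-i}\le\chi^{n+n'}$ and $2i+d\le4j$, we obtain
\[
|I_j|\le(CN)^{4j}\max\{E_nE_{n'}:n,n'\le N,\ n+n'\le2N-j\}.
\]

We have $E_0\le1$. Suppose that $E_n\le(MN^5)^n$ for $n<N$, and let $y=\max(1,E_N/(MN^5)^N)$. At most one of $n,n'$ equals $N$, so \eqref{eq:rec} gives
\[
\frac{E_N^2}{(MN^5)^{2N}}\le(C/M)^{2N}+y\sum_{j\ge1}(C/M)^j\le\frac y2
\]
for a large constant $M$ independent of $N$. Hence $y=1$. By induction, $E_N\le(MN^5)^N$ for all $N\ge1$. Sobolev's inequality on $[-a/2,a/2]$ now gives $|\nabla^n\Phi|\le C^n(E_n+E_{n+1})\le(Cn^5)^n$.
\end{proof}

For Lemma \ref{lem:B} we need to know that certain differential operators of high order preserve the positivity of a slowly varying function. The argument resembles the barrier method for real-rooted polynomials \cite{BSS12}.

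\begin{lemma}\label{lem:pos}
Let $\varphi$ be holomorphic and free of zeros in $|t|<r$, positive for real $t$, and such that $|\varphi'/\varphi|\le\delta/2$. Let $T$ be a real polynomial of degree at most $d$, with $T(0)>0$ and no zeros of modulus less than $\delta$. Then
\[
T(\partial_t)\varphi\ge2^{-d}\,T(0)\,\varphi\qquad\text{for real $t$ with }|t|<r-4d/\delta .
\]
\end{lemma}

\begin{proof}
Let $v=\varphi'/\varphi$ and $|w|\ge\delta$. The function $\varphi_1=(1-\partial_t/w)\varphi=(1-v/w)\varphi$ satisfies
\[
|\varphi_1|\ge|\varphi|/2,\qquad\varphi_1'/\varphi_1=v-v'/(w-v).
\]
For $|t|<r-4/\delta$, the Schwarz-Pick inequality on the disc of radius $4/\delta$ about $t$ gives $|v'|\le\frac\delta2(\frac\delta2-|v|)$. As $|w-v|\ge\delta/2$, we find $|\varphi_1'/\varphi_1|\le\delta/2$ on this smaller disc. Iterating over the zeros of $T$ gives $|T(\partial_t)\varphi|\ge2^{-d}T(0)|\varphi|$. The same holds for $T(\vartheta\partial_t)$ with $0\le\vartheta\le1$, and continuity in $\vartheta$ fixes the sign.
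\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:B}}]
Let $\delta>0$ be small. Below, $C$ does not depend on $\delta,N,\Lambda,t_0$, while $L$ is taken large in terms of $\delta$. We call a quantity \emph{negligible} if its modulus is at most $(C\delta)^{2N}$. Put
\[
\varrho=N/\delta^3,\qquad s=\delta^2N,\qquad\exp_Nw=\sum_{n\le N}w^n/n!\,.
\]

\emph{Step 1: Rescaling.} Use coordinates $(t,x)\in\IR\times\IR^3$ in the rest frame at $\gamma(t_0)$, with origin at that point and with $1/\Lambda$ as the unit of length. The curve becomes a graph $(t,\xi(t))$, where $\xi(0)=\xi'(0)=0$ and $|\xi''|\le C/\Lambda$ for complex $|t|<\Lambda/C$. For large $L$ the rescaled mass, again called $m$, is at most $\delta$, and
\[
|\xi'|\le\delta^4,\qquad|\xi|\le N/2\qquad\text{for complex }|t|\le3\varrho .
\]
By hypothesis, all derivatives of $\Phi$ of order at most $11N$ are bounded by $C^N$ on the curve for $|t|\le2\varrho$.

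The estimate \eqref{eq:weak} keeps its form under the analytic change from proper time to coordinate time, uniformly in $t_0$. This follows by applying Cauchy's estimate to the Taylor polynomials of $g$ composed with the change of parameter. After rescaling, and since $4N/\Lambda\le\delta$, it reads
\begin{equation}\label{eq:weak2}
\Big|\int g\,[D^\alpha](t,\xi(t))\,dt\Big|\le C^N\sum_{i\le|\alpha|}\delta^{|\alpha|-i}\|g^{(i)}\|_{L^1},\qquad|\alpha|\le4N,
\end{equation}
for $g$ supported in $[-2\varrho,2\varrho]$.

\emph{Step 2: A negligible quadratic form.} Let $g_0(t)=\exp(-\delta^5t^2/N)$. Then $|g_0'/g_0|\le6\delta^2$ for complex $|t|\le3\varrho$, and $g_0\le e^{-N/\delta}$ for real $|t|\ge\varrho$. Let $\theta$ be a cutoff supported in $[-2\varrho,2\varrho]$ and equal to $1$ on $[-\varrho,\varrho]$, with $|\theta^{(i)}|\le(CN/\varrho)^i$ for $i\le4N$. Put $g=\theta g_0$. Cauchy's estimate for $g_0$ on discs of radius $N/\delta$ gives $\|g^{(i)}\|_{L^1}\le C^N\delta^i$ for $i\le4N$. Here we used that $\varrho\le2^N$ for large $L$.

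By \eqref{eq:weak2} the integral of $g\,[D^\alpha]$ is thus at most $C^N\delta^{|\alpha|}$. Hence
\[
Q=\int g\,\Big[\exp_N\big(s(D^2+4m^2)\big)\,\big(\delta^2+2m^2-|\vec D|^2\big)^N\Big](t,\xi(t))\,dt
\]
is negligible. By \eqref{eq:alg}, $Q=\sum_{j=0}^N\binom Nj2^{N-j}Q_j$, where
\[
Q_j=\int g\,\big(\exp_N(-s\Box)(\delta^2-\partial_t^2)^jf_j\big)(t,\xi(t))\,dt,\qquad f_j=|\nabla^{N-j}\Phi|^2 .
\]

\emph{Step 3: Extension to a tube.} The $Q_j$ involve only derivatives of $\Phi$ of order at most $4N$ on the curve. In the definition of $f_j$ we may therefore replace $\Phi$ by
\[
\tilde\Phi(t,x)=\sum_{|\alpha|\le4N}\partial_x^\alpha\Phi(t,\xi(t))\,\frac{(x-\xi(t))^\alpha}{\alpha!},
\]
and we do so from now on. On $Z=\{|t|\le2\varrho,\ |x|\le N\}$, the derivatives of $\tilde\Phi$ of order at most $7N$ are bounded by $C^N$. Indeed, at $(t_1,x_1)\in Z$ they do not change if $\Phi$ is replaced by its Taylor polynomial of degree $11N$ at $(t_1,\xi(t_1))$. After this replacement $\tilde\Phi$ is holomorphic and bounded by $C^N$ on the polydisc of radius $N$ about $(t_1,x_1)$, and Cauchy's estimate applies. Thus $f_j\ge0$, and its derivatives of order at most $4N+2j+1$ are bounded by $C^N$ on $Z$.

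\emph{Step 4: Spreading the average.} The operator $\exp_N(-s\Box)-\exp_N(-s\partial_t^2)\exp_N(s\Delta)$ has order at most $4N$. The moduli of its coefficients add up to at most $\sum_{n>N}(4s)^n/n!$, which is negligible. Up to a negligible term, therefore,
\[
Q_j=\int g\,\big(\exp_N(s\Delta)\psi\big)(t,\xi(t))\,dt,\qquad\psi=T_j(\partial_t)f_j,\qquad T_j(w)=(\delta^2-w^2)^j\exp_N(-sw^2).
\]
The moduli of the coefficients of $T_j$ add up to at most $C^N$. So the $x$-derivatives of $\psi$ of order at most $2N+1$ are bounded by $C^N$ on $Z$.

Fix $t$, put $y=x-\xi(t)$, and let $\psi_*$ be the Taylor polynomial of $\psi$ of degree $2N$ in $y$ at $y=0$. With $G(y)=(4\pi s)^{-3/2}\exp(-|y|^2/4s)$ we have
\[
\big(\exp_N(s\Delta)\psi\big)(t,\xi(t))=\int_{\IR^3}G(y)\,\psi_*(y)\,dy .
\]
For $|x|\le N$, Taylor's formula gives $|\psi-\psi_*|\le C^N(|y|/N)^{2N}$. For $|x|>N$ we have $|y|\ge N/2$, and $|\psi_*|$ obeys the same bound. Moreover $\int G(y)(|y|/N)^{2N}dy\le(Cs/N)^N$ is negligible. We may therefore replace $\psi_*$ by $\psi$ and integrate over $|x|\le N$ only. Since $T_j$ is even, partial integration in $t$ gives, up to a negligible term,
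\begin{equation}\label{eq:spread}
Q_j=\int_Zf_j\;T_j(\partial_t)(\theta\varphi)\,dt\,dx,\qquad\varphi(t,x)=g_0(t)\,G(x-\xi(t)).
\end{equation}

\emph{Step 5: Positivity.} For fixed $|x|\le N$, the function $\varphi$ is holomorphic and free of zeros in $|t|<3\varrho$, and
\[
|\partial_t\varphi/\varphi|\le6\delta^2+\frac{3N}2\cdot\frac{\delta^4}{2s}\le\frac\delta2 .
\]
For $|w|\le\delta^4N$ we have $|\exp w-\exp_Nw|\le(C\delta^4)^N<|\exp w|$. Hence $T_j$ has no zeros of modulus less than $\delta$. Its degree is at most $4N$, and $16N/\delta\le\varrho$. Lemma \ref{lem:pos} shows that for real $|t|\le\varrho$
\[
T_j(\partial_t)\varphi\ge0\quad\text{for all $j$},\qquad T_0(\partial_t)\varphi\ge4^{-N}\varphi .
\]
For $\varrho\le|t|\le2\varrho$, Cauchy's estimate for $\varphi$ on discs of radius $N$ gives $|T_j(\partial_t)(\theta\varphi)|\le C^N\varphi$. There $\int\varphi\,dx\le e^{-N/\delta}$, so this part of \eqref{eq:spread} is negligible.

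Thus every $Q_j$ is nonnegative up to a negligible term. Since $Q$ is negligible, so is $Q_0$, and hence so is the integral of $\varphi f_0$ over the unit ball of $\IR^4$. On that ball $\varphi\ge2^{-N}$ if $L$ is large. Consequently
\[
\int_{t^2+|x|^2\le1}|\nabla^N\tilde\Phi|^2\,dt\,dx\le(C\delta)^{2N}.
\]

Let $Y=|\nabla^N\Phi(0)|=|\nabla^N\tilde\Phi(0)|$. By Step 3, both $Y$ and the Lipschitz constant of $\nabla^N\tilde\Phi$ are at most $C^N$. So $|\nabla^N\tilde\Phi|\ge Y/2$ on the ball of radius $Y/(2C^N)\le1$, and we get $Y^6\le(C\delta)^{2N}$. In the original frame and units this says $\lambda(N,t_0)\le C\delta^{1/3}\Lambda$. It remains to choose $\delta$ with $C\delta^{1/3}\le\varepsilon$.
\end{proof}

\end{document}
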